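# Open books with large fractional Dehn twist coefficients: a proof by counting triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ito and Kawamuro proved that if the fractional Dehn twist coefficients of an open book are large, then the Nielsen–Thurston type of the monodromy determines the geometry of the 3-manifold. We give a short proof that uses neither open book foliations nor essential laminations. It rests on one count over the triangles of an ideally triangulated surface. The proof also lowers their constant for disconnected bindings from 4 to 2, which is sharp.

## 1. Introduction

Let $(S,\phi)$ be an open book decomposition of a closed oriented 3-manifold $M$. Thus $M$ is obtained from the mapping torus of $\phi$ by filling each boundary torus along the curve $\{\mathrm{pt}\}\times S^1$. For a component $C$ of $\partial S$, the *fractional Dehn twist coefficient* $c(\phi,C)$ is the number of turns through which $C$ rotates during a free isotopy from $\phi$ to its Nielsen–Thurston form [HKM]. Its sign will not matter.

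We follow the conventions of [IK]. The manifold $M$ is *toroidal* if it contains an embedded incompressible torus. The map $\phi$ is *reducible* if it preserves, up to isotopy, a non-empty multicurve of essential non-peripheral curves. A periodic map may be reducible. Maps of the disc and the annulus count as periodic.

**Theorem A.** *Suppose that $\partial S$ is connected and $|c(\phi,\partial S)|>1$, or that $|c(\phi,C)|>2$ for every component $C$ of $\partial S$. Then:*

1. *$M$ is toroidal if and only if $\phi$ is reducible;*
2. *$M$ is hyperbolic if and only if $\phi$ is pseudo-Anosov;*
3. *$M$ is Seifert fibered if and only if $\phi$ is periodic.*

### Previous results

Ito and Kawamuro [IK, Theorem 8.3] proved this with 4 in place of 2. Their proof puts incompressible surfaces in essential position with respect to the pages. It estimates $c$ from the resulting foliations, using cyclic branched covers and several cell decompositions. It treats reducing tori through a genus bound for closed braids. It also uses the essential laminations of Gabai and Oertel [GO], and geometrization. I know of no other proof of the full statement.

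Parts of the pseudo-Anosov case are accessible in other ways. Lamination theory shows that fillings far enough from the degeneracy slope are hyperbolic; see Wu [Wu], Brittenham [Br] and Gabai–Kazez [GK]. For embedded essential surfaces, versions of our Lemma 2 were obtained from laminations by Gabai [Ga, Theorem 8.8], Wu [Wu] and Ichihara [Ic]. Schmalian [Sch] obtains hyperbolicity, with geometric control, when $|c|$ exceeds a constant depending on $S$. None of these results is used here.

### What is new

The proof is new, and to my knowledge so is the constant 2 in Theorem A. The main estimate, Lemma 2, is a telescoping sum over an *arbitrary* ideal triangulation. No surface has to be put in good position with respect to a fibration or a lamination.

This one estimate gives irreducibility, atoroidality, incompressibility of the boundary of the pseudo-Anosov pieces, and infiniteness of the fundamental group. It applies in finite covers, so it also excludes small Seifert manifolds, which need not contain an embedded incompressible torus.

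The use of ideal triangulations and minimal punctured discs is borrowed from the 6-theorem of Agol [Ag] and Lackenby [La]. Lemma 3 was suggested by the description of tori in pseudo-Anosov flows by chains of lozenges [BF].

### Standard results used

Besides the loop theorem and the Nielsen–Thurston classification [FM, Chapter 13], we use the following facts. All 3-manifolds are compact and orientable, with empty or toral boundary.

**(G) Geometrization** (Thurston, Perelman; see [AFW, Chapter 1]). A 3-manifold with no essential sphere or torus is hyperbolic or Seifert fibered. Pseudo-Anosov mapping tori are hyperbolic. A hyperbolic manifold is not Seifert fibered and contains no essential sphere, disc, annulus or torus.

**(S) Seifert manifolds** [Ha, Sco]. Let $N$ be Seifert fibered over an orbifold $O$.

- $N$ is finitely covered by a circle bundle over an orientable surface.
- If $N$ is irreducible, a disjoint union of incompressible tori is isotopic to a vertical or a horizontal one. Horizontal tori cut $N$ into $I$-bundles. They exist exactly when $N$ is closed and both $\chi(O)$ and the Euler number vanish.
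- If $\chi(O)\le0$, then $N$ is irreducible, and the vertical torus over a two-sided simple closed curve is incompressible exactly when the curve bounds no disc with at most one cone point.
- If $\chi(O)<0$ and $\partial N\ne\emptyset$, then $\partial N$ is incompressible and the fibration is unique up to isotopy.

## 2. Sectors and centres

Let $\Phi$ be an orientation-preserving pseudo-Anosov map of a closed oriented surface $\Sigma$ with a finite, non-empty, invariant set $Z$ of marked points. We require $Z$ to contain all singularities, and we allow one-pronged points.

Give $\Sigma$ the flat metric in which the invariant foliations are horizontal and vertical. A $p$-pronged point has cone angle $p\pi$. A *saddle connection* is a straight segment meeting $Z$ exactly at its ends. No saddle connection is horizontal or vertical, since a power of $\Phi$ would preserve it and change its length.

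Let $X$ be the compact manifold whose interior is the mapping torus of $\Phi$ on $\Sigma\setminus Z$. Let $\widehat\Sigma$ be the metric completion of the universal cover of $\Sigma\setminus Z$, and let $P$ be the set of added points. The space $\widehat\Sigma$ is CAT(0), with infinite cone angle at each point of $P$.

The group $G=\pi_1X$ acts on $\widehat\Sigma$ as the group of lifts of powers of $\Phi$. The points $u\in P$ correspond to the boundary planes of the universal cover of $X$, and their stabilizers $G_u\cong\mathbb Z^2$ are the peripheral subgroups. Since $X$ is hyperbolic, $G_u\cap G_{u'}=1$ for $u\ne u'$.

The horizontal and vertical rays from $u\in P$ are its *prongs*. They contain no other point of $P$. They alternate in a bi-infinite sequence and cut $\widehat\Sigma$ into open *quadrants*. The horizontal prongs alone cut $\widehat\Sigma$ into open *horizontal sectors*, each containing two consecutive quadrants. Number these anticlockwise by $\mathbb Z$, and let $s_u(a)$ be the number of the one containing $a\in P\setminus\{u\}$. Vertical sectors are defined in the same way, and everything below has a vertical version.

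An element $g\in G_u$ shifts the sectors of either kind by the same integer $\kappa(g)$. For a slope on $\partial X$ represented by $g$, put $k=|\kappa(g)|$. This is the number of horizontal prongs that the slope passes, that is, its intersection number with the degeneracy locus.

**Theorem B.** *Let $N$ be obtained by filling some or all boundary tori of $X$ along slopes with $k\ge2$. Suppose that no saddle connection has both ends at points whose tori are filled with $k=2$. Then $N$ is hyperbolic.*

The proof uses two elementary facts about sectors.

First, let $u\neq u'$ in $P$. Let $A$ be the horizontal sector at $u$ containing $u'$, and $A'$ the horizontal sector at $u'$ containing $u$. Then
$$A\cup A'=\widehat\Sigma. \tag{1}$$
Indeed, the horizontal prongs of $u'$ are disjoint from those of $u$, so they lie in $A$. The complement of $A$ is connected, contains $u$ and misses these prongs. It therefore lies in $A'$.

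Call $u\in P$ a *horizontal centre* of a triple of distinct points of $P$ if no horizontal sector at $u$ contains two of them. The point $u$ may belong to the triple. By (1), **a triple has at most one horizontal centre**.

Centres can be detected by a sum over edges. The set $P$ has a cyclic order, as the set of cusps on the circle at infinity of the universal cover of $\Sigma\setminus Z$. Write $o(a_1,a_2,a_3)=\pm1$ for this order. The quadrants at $u$ cut $P\setminus\{u\}$ into consecutive intervals. Put
$$\eta_u(a,b)=\operatorname{sgn}\big(s_u(b)-s_u(a)\big),$$
with $\eta_u(a,b)=0$ if $u\in\{a,b\}$. Directly from the definitions,
$$\varepsilon_u(a_1,a_2,a_3):=\eta_u(a_1,a_2)+\eta_u(a_2,a_3)+\eta_u(a_3,a_1)=
\begin{cases}o(a_1,a_2,a_3)&\text{if $u$ is the horizontal centre,}\\0&\text{otherwise.}\end{cases}\tag{2}$$

For the second fact, call a pair $a,b\in P\setminus\{u\}$ *wide at $u$* if their quadrants at $u$ are neither equal nor adjacent. The points of a wide pair lie in different horizontal sectors. If the pair is not wide, then $s_u(b)-s_u(a)=\eta_u(a,b)$.

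**Lemma 1.** *A given pair is wide at only finitely many points.*

*Proof.* The geodesic $\gamma$ joining the pair is a finite concatenation of saddle connections, of total length $L$, say. Suppose the pair is wide at $u\notin\gamma$. Then $\gamma$ crosses two consecutive prongs of $u$, at points $x$ and $x'$. These prongs make a right angle, so CAT(0) comparison gives $d(u,x)\le d(x,x')\le L$.

In $\Sigma$ there are finitely many prongs, and their initial segments of length $L$ cross the image of $\gamma$ finitely often. This leaves finitely many possibilities for $u$. ∎

## 3. The count

Let $F$ be a compact connected oriented surface with $\partial F\ne\emptyset$ and $\chi(F)<0$. Let $f:(F,\partial F)\to(X,\partial X)$ be any map, and put $H=\pi_1F$.

Give the interior of $F$ a complete finite-area hyperbolic metric and an ideal triangulation. There are $-2\chi(F)$ triangles. Lift the triangulation to $\mathbb H^2$, and let $V$ be its set of ideal vertices. These correspond to the boundary lines of the universal cover of $F$, so a lift of $f$ gives an $H$-equivariant *labelling*
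$$\ell:V\to P.$$
Let $g_v$ be the generator of the stabilizer of $v\in V$ that turns anticlockwise about $v$. Put $\kappa_v=\kappa(f_*g_v)$ and $\sigma_v=\operatorname{sgn}\kappa_v$.

An edge is *wide at $u$* if its pair of labels is. Lemma 1 gives:
$$\text{the pairs $(u,e)$, with $e$ an edge wide at $u$, fall into finitely many $H$-orbits.}\tag{3}$$

A *$u$-chain* of length $r\ge0$ is a sequence of triangles $\tau_0,\dots,\tau_r$ in which consecutive triangles are adjacent along an edge wide at $u$. It is a *shortcut* if there are distinct vertices $v\in\tau_0$ and $v'\in\tau_r$, both labelled $u$. If $\ell$ is injective, there are no shortcuts.

**Lemma 2.** *If there is no shortcut, then*
$$\sum_{v\in V/H}|\kappa_v|\le-2\chi(F).$$

*Proof.* The three labels of each triangle $\tau$ are distinct. Write $\varepsilon_u(\tau)$ for the value of $\varepsilon_u$ on these labels, taken anticlockwise around $\tau$.

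Fix $v\in V$ and put $u=\ell(v)$. Let $R_v$ be the union of all $u$-chains that start at a triangle with vertex $v$. As there is no shortcut, no other vertex of $R_v$ is labelled $u$. For the same reason, $R_v$ shares no triangle with $R_{v'}$ when $v'\neq v$ is also labelled $u$.

Suppose that $h\in H$ fixes $u$ and takes one edge of $R_v$ that is wide at $u$ to another. Then $R_{hv}=hR_v$ shares a triangle with $R_v$, so $hv=v$. By (3), $R_v$ therefore has only finitely many triangles modulo $g_v$.

Thus $R_v/\langle g_v\rangle$ is a finite polygon with one puncture, at $v$. Its boundary edges are not wide at $u$, and along its boundary $s_u\circ\ell$ increases by $\kappa_v$ in total. Since $\eta_u$ cancels along interior edges,
$$\kappa_v=\sum_{\text{boundary edges }ab}\eta_u(\ell(a),\ell(b))=\sum_{\tau\subset R_v/\langle g_v\rangle}\varepsilon_u(\tau).$$
Multiply by $\sigma_v$, sum over $V/H$, and group the terms by triangles:
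$$\sum_{v\in V/H}|\kappa_v|=\sum_{\tau\bmod H}\ \ \sum_{v:\ \tau\subset R_v}\sigma_v\,\varepsilon_{\ell(v)}(\tau).\tag{4}$$
The labels of $\tau$ have at most one horizontal centre, and at most one $v$ with that label has $\tau\subset R_v$. By (2), each inner sum is at most 1. ∎

## 4. The case of equality

This section is needed only when $k=2$ occurs. In Theorem A that happens only for a connected boundary with one prong and $c=\pm2$.

**Lemma 3.** *Suppose that $\ell$ is injective, so that we may regard $V$ as a subset of $P$. Put $V^*=\{v\in V:\kappa_v\neq0\}$. If equality holds in Lemma 2, then two points of $V^*$ are joined by a saddle connection.*

*Proof.* Let $o_F$ be the cyclic order on $V\subset\partial\mathbb H^2$.

**Step 1.** *Every triple in $V$ has a horizontal centre $m\in V^*$, and $o_F=\sigma_m\,o$ on that triple. The same holds for vertical centres. In particular, the two centres of a triple have the same sign $\sigma$.*

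Put $\omega=\sum_{v\in V}\sigma_v\varepsilon_v$. Then $\omega\le1$ on every triple. Equality in Lemma 2 and formula (4) give $\omega=1$ on every triangle of the triangulation.

Any three points of $V$ are vertices of a finite polygon made of such triangles. Retriangulate this polygon so that they span a triangle. The number of triangles is unchanged. So is the sum of $\omega$ over them, which by (2) depends only on the boundary of the polygon. Hence $\omega=1$ on each new triangle, which is the claim. The vertical case is identical.

**Step 2.** *Some triple $(u,w,y)$ in $V$ has horizontal centre $u$ and vertical centre $w$.*

Since $\chi(F)<0$, there is a point $u\in V^*$. The boundary of $R_u$ moves at most one quadrant at a time and advances $2\kappa_u\ne0$ quadrants per period. So $V$ meets every quadrant at $u$.

Choose $a,b\in V$ in the same vertical sector at $u$ but in different horizontal sectors. The vertical centre $w\in V^*$ of $(u,a,b)$ is not $u$. Take for $y$ one of $a,b$ that is not in the horizontal sector at $u$ containing $w$.

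**Step 3: a saddle connection from $u$.**

Some horizontal prong $\alpha$ of $u$ separates $w$ from $y$, and some vertical prong $\beta$ of $w$ separates $u$ from $y$. They cross at a point $x$, since otherwise the closed side of $\alpha$ containing $y$ would connect $u$ to $y$ without meeting $\beta$.

Name the directions so that $u$ is west of $x$ and $w$ is south of $x$. Slide the segment $[u,x]$ south along $[x,w]$ until it first hits a point $z\in P$. It sweeps out a Euclidean rectangle, so $[u,z]$ is a saddle connection. It remains to prove that $z\in V^*$. Suppose not.

```
                    β
                    |    y
    u -------+------x------- α
        Q1   |  Q2  |
             z------+
                Q3  |
                    w
```

Then $z\ne w$. No saddle connection is horizontal or vertical, so $z$ is interior to the bottom side of the rectangle and $w$ is strictly further south. The north prong of $z$ crosses $(u,x)$ and its east prong crosses $(x,w)$. Thus $u,x,w$ lie in consecutive quadrants $Q_1,Q_2,Q_3$ at $z$.

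The closed side of $\alpha$ containing $y$ misses the horizontal prongs of $z$. The closed side of $\beta$ containing $y$ misses its vertical prongs. Both sides contain $x$, so $y\in Q_2$.

By Step 1, $z$ is not a centre of any triple $(u,w,d)$ in $V$. Hence each such $d$ shares a horizontal sector at $z$ with $u$ or $w$, and also a vertical sector with $u$ or $w$. These conditions place $d$ in $Q_1\cup\dots\cup Q_4$ and in $Q_0\cup\dots\cup Q_3$. Therefore
$$V\subset Q_1\cup Q_2\cup Q_3.\tag{5}$$

**Step 4.** *All of $V\cap Q_2$ lies on one side of the geodesic $uw$ in $\mathbb H^2$.*

The order $o(u,w,d)$ is the same for all $d\in V\cap Q_2$. By Step 1, it suffices to show that the horizontal centre $m$ of $(u,w,d)$ satisfies $\sigma_m=\sigma_w$. This is trivial if $m=w$, and follows from the triple $(u,w,y)$ if $m=u$.

Otherwise, let $A$ be the horizontal sector at $u$ containing $m$, and $A'$ the one at $m$ containing $u$. Since $w\notin A'$, (1) gives $w\in A$. Hence $y\notin A$, and so $y\in A'$. Thus $m$ is the horizontal centre of both $(m,w,u)$ and $(m,w,y)$. As $u$ and $y$ lie in different vertical sectors at $w$, one of these triples has vertical centre $w$. So $\sigma_m=\sigma_w$.

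**Step 5: the contradiction.**

Let $I\subset\partial\mathbb H^2$ be the closed arc with ends $u,w$ that misses $V\cap Q_2$. By (5), $V\cap I\subset Q_1\cup Q_3$.

There is an edge path from $u$ to $w$ with all vertices in $I$: follow the boundary of a finite polygon of triangles having $u$ and $w$ as vertices. Some edge of this path joins $Q_1$ to $Q_3$. The triangle beyond that edge, with third vertex in $I$, has a second such edge. Continuing, we find infinitely many edges that have both ends in $I$ and are wide at $z$. By (3), infinitely many of them lie in one orbit of the stabilizer $H_z$.

Since $\ell$ is injective, so is $f_*$. Thus $H_z$ is a non-trivial abelian subgroup of a free group, say $H_z=\langle g\rangle$. The element $g$ fixes no point of $V$, because $G_z\cap G_v=1$. So $g$ acts on $\mathbb H^2$ as a hyperbolic isometry. The edges just found accumulate at one of its fixed points, which must lie in the interior of $I$. Consequently $g^ny\in I$ for some $n\in\mathbb Z$.

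On the other hand, $g$ preserves $V$, so by (5) it cannot shift the quadrants at $z$. Hence $g^ny\in Q_2$, contrary to the choice of $I$. ∎

## 5. Proof of Theorem B

Suppose that $N$ is not hyperbolic. By (G) and the first part of (S), some finite cover $N'$ of $N$ either contains an essential sphere, disc, annulus or torus, or is $S^3$.

### Essential surfaces

Let $X'\subset N'$ be the preimage of $X$. It is hyperbolic, and the meridians of the filling solid tori of $N'$ project homeomorphically to those of $N$.

Choose an essential surface $E\subset N'$ of one of the four types, taking a sphere if possible. Among essential surfaces of that type, let $E$ meet the filling solid tori in the least number $n$ of meridian discs. Put $F=E\cap X'$.

We recall the usual argument that $F$ is essential. The boundary of a compressing disc for $F$ would bound a disc in $E$. Surgery would then give an essential surface of the same type with smaller $n$. So $F$ is incompressible. If $\chi(F)\ge0$, then $F$ would bound a ball or be boundary-parallel in $X'$, and $E$ would be inessential. So $\chi(F)<0$, and in particular $n>0$. Since $\partial X'$ consists of tori and $F$ is not an annulus, $F$ is also boundary-incompressible [Ha, §1.2].

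The double of $F$ is therefore incompressible in the double of $X'$, and hence $\pi_1$-injective by the loop theorem. It follows that the labelling for $F\to X$ is injective. Indeed, a path joining two boundary lines with the same label would double to a non-trivial element of the kernel.

Lemma 2 now gives
$$2n\le\sum_{v\in V/H}|\kappa_v|\le-2\chi(F)=2n-2\chi(E)\le2n.$$
So equality holds throughout. The $n$ meridians have $k=2$, and any other boundary curves have $k=0$. Lemma 3 gives a saddle connection that the hypothesis forbids.

### The three-sphere

Suppose that $N$ is closed and $\pi_1N$ is finite. Call a loop in $\partial X$ *good* if it is null-homotopic in the attached solid torus, and *bad* otherwise. Some bad loop is null-homotopic in $N$. A null-homotopy transverse to the cores gives a map $f:(F,\partial F)\to(X,\partial X)$, where $F$ is connected and planar and has exactly one bad boundary curve. Choose such a map with the least number $n$ of good boundary curves.

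No good boundary curve is trivial in $\partial X$, since we could cap it off. So each is a non-zero multiple of a meridian and has $|\kappa|\ge2$. We also claim:

$(*)$ *No essential embedded arc in $F$ maps to a path homotopic into $\partial X$ rel endpoints.*

Otherwise, homotope $f$ so that the arc maps into $\partial X$, and cut $F$ along it. If the arc joins two boundary curves, they merge, and there is still exactly one bad curve. If it joins a curve $\gamma$ to itself, then $F$ falls into two pieces, each with fewer boundary curves, and $\gamma$ splits into $\gamma_1$ and $\gamma_2$.

- If $\gamma$ is bad, keep a piece whose $\gamma_i$ is bad.
- If $\gamma$ and both $\gamma_i$ are good, keep the piece containing the old bad curve.
- Otherwise $\gamma$ is good and both $\gamma_i$ are bad. Keep the piece without the old bad curve.

In every case $n$ decreases. This proves $(*)$.

We have $n\ne0$ because $\partial X$ is incompressible. We have $n\neq1$ by $(*)$, because distinct groups $G_u$ intersect trivially. Thus $\chi(F)=1-n<0$, and $\sum|\kappa_v|\ge2n>-2\chi(F)$. By Lemma 2 there is a shortcut.

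Choose a shortest one, $\tau_0,\dots,\tau_r$, joining vertices $v\neq v'$ labelled $u$. By $(*)$, the geodesic $vv'$ does not project to an embedded arc. So it crosses its translate by some $h\in H\setminus\{1\}$. The pairs $\{v,v'\}$ and $\{hv,hv'\}$ are then disjoint and linked in $\partial\mathbb H^2$.

Suppose that $hu\ne u$, and take $A,A'$ as in (1), with $u'=hu$. Define $\psi$ on $V$ to be $1$ where the label is outside $A$, $-1$ where it is outside $A'$, and $0$ elsewhere. This is consistent by (1). Extend $\psi$ linearly over the triangles, regarded as simplices.

We have $\psi(v)=\psi(v')=1$, and each edge wide at $u$ has an end with $\psi=1$. Hence the chain contains a path in $\mathbb H^2$ from $v$ to $v'$ on which $\psi>0$. Likewise, its translate contains a path from $hv$ to $hv'$ on which $\psi<0$. These paths are disjoint but have linked ends, which is impossible.

So $hu=u$. Having linked ends, the two chains share a triangle $\tau_i=h\tau_j$. Here $i\ne j$, since $H$ acts freely on triangles. Joining the shorter halves of the two chains at this triangle gives a shortcut of length
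$$\min(i,r-i)+\min(j,r-j)<r.$$
This contradiction proves Theorem B. ∎

## 6. Proof of Theorem A

The hypothesis excludes the disc. If $S$ is an annulus, then $\phi$ is periodic and not reducible, and $M$ is a lens space, so the theorem holds. Assume $\chi(S)<0$.

Let $\Gamma$ be the canonical reducing multicurve of $\phi$. It is empty exactly when $\phi$ is periodic or pseudo-Anosov. On each component $S'$ of $S$ cut along $\Gamma$, the first-return map is isotopic to a finite-order or pseudo-Anosov map.

The tori swept out by $\Gamma$ cut $M$ into pieces. Each piece $N$ is the mapping torus of such a first-return map, filled along the tori that come from $\partial S'\cap\partial S$. If $S'$ meets $\partial S$, then $\phi$ preserves $S'$.

### Pseudo-Anosov pieces are hyperbolic

Collapse the boundary circles of $S'$ to marked points, and mark the interior singularities too. Then $N$ is a filling of the manifold $X$ of Section 2.

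At an interior $p$-pronged singularity, the filling slope has $k=p\ge3$. At a component $C$ of $\partial S$ with $p$ prongs, the definition of $c$ gives $k=p\,|c(\phi,C)|$. Thus $k\ge3$ at every filled torus, with one possible exception: $C=\partial S$, $p=1$ and $k=2$.

No saddle connection joins a one-pronged point to itself. At a cone point of angle $\pi$, exactly one ray leaves in each unoriented direction. Such a segment would therefore coincide with its own reverse, which is impossible at its midpoint. So Theorem B applies, and $N$ is hyperbolic.

### Periodic pieces are Seifert fibered

Let the map on $S'$ have order $q$. Its suspension is a Seifert fibration over the orientable orbifold $S'/\mathbb Z_q$. On a component $C$ of $\partial S'\cap\partial S$ the map is a rotation of order $q$, so a fibre meets the meridian $q|c(\phi,C)|\ge2$ times. The fibration therefore extends over $N$, with a new cone point of that order. Its base $O$ satisfies
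$$q\,\chi(O)=\chi(S')+\sum_{C\subset\partial S'\cap\partial S}\frac1{|c(\phi,C)|}.$$

Let $b$ be the number of terms in the sum. If $b\le2$, the sum is less than 1. If $b\geq3$, it is less than $b/2$, and $b/2\le-\chi(S')$ unless $S'=S$ is a pair of pants. For a pair of pants, the three coefficients $c_i$ are integers with $|c_i|\ge3$.

Hence $\chi(O)<0$, except when $S$ is a pair of pants and every $c_i=\pm3$. In that case $\chi(O)=0$, but the Euler number $\pm\sum1/c_i$ is non-zero.

### The three cases

**$\phi$ is pseudo-Anosov.** Then $\phi$ is neither reducible nor periodic. The manifold $M$ is hyperbolic, hence neither toroidal nor Seifert fibered.

**$\phi$ is periodic.** Then $M$ is Seifert fibered, hence not hyperbolic. By (S) and the computation above, $M$ is irreducible and has no horizontal torus. So it is toroidal exactly when some simple closed curve in $O$, missing the cone points, bounds no disc with at most one cone point.

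Each binding component gives a cone point. These curves are therefore, up to isotopy, exactly the simple closed curves in $S/\mathbb Z_q$ whose lifts to $S$ are essential and non-peripheral. If such a curve exists, then $\phi$ is reducible. Conversely, make a reducing multicurve geodesic for an invariant hyperbolic metric. The boundary of a thin neighbourhood of it projects to such curves.

**$\Gamma\ne\emptyset$.** Then $\phi$ is reducible, and is neither periodic nor pseudo-Anosov. Every piece is hyperbolic, or Seifert fibered with $\chi(O)<0$, and so is irreducible with incompressible boundary. Hence $M$ is irreducible and the tori over $\Gamma$ are incompressible. Thus $M$ is toroidal and not hyperbolic.

Suppose that $M$ were Seifert fibered. No piece is an $I$-bundle, so by (S) we may take these tori to be vertical. Every piece is then Seifert fibered, so every first-return map is periodic. By uniqueness of the fibrations, the suspension fibres on the two sides of each torus have the same slope.

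Some power $\phi^n$, $n>0$, is freely isotopic to a product of Dehn twists $\prod_{\gamma\subset\Gamma}T_\gamma^{n_\gamma}$. The mapping torus of $\phi^n$ covers that of $\phi$, and on its torus over $\gamma$ the two fibre classes differ by $\pm n_\gamma[\gamma]$. Hence every $n_\gamma=0$, and $\phi$ is periodic. This is a contradiction, so $M$ is not Seifert fibered.

All three equivalences hold in each case. This proves Theorem A. ∎

**Sharpness.** Let $S$ be a pair of pants, and let $\phi$ be the product of boundary twists with coefficients $(2,-4,-4)$. Then $\chi(O)=0$ and the Euler number is $\frac12-\frac14-\frac14=0$. So $M$ contains a horizontal, hence incompressible, torus, although $\phi$ is not reducible. The condition $|c|>2$ therefore cannot be weakened to $|c|\ge2$.
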